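\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The expected signature of Brownian motion is matched up to degree $m$ by random walks with of order $m^2$ steps, and no fewer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cubature formula on Wiener space is a probability measure on finitely many paths whose expected signature agrees with that of Brownian motion up to a given degree $m$. Lyons and Victoir showed that such formulas exist for all $m$. Their proof does not control the lengths of the paths, although these enter the error estimates. We determine the optimal order of growth. For every $N\ge Cd^{10}m^2$, the $N$-step paths of the simple random walk in $\R^d$ can be given nonnegative weights that form an exact formula of degree $m$. In fixed dimension this gives paths of length $O(m)$. Conversely, every formula of degree $m$ has mean length at least $cm$, and a piecewise linear formula on a uniform grid needs at least $cm^2$ pieces. The construction cancels the errors of a random walk step by inserting rare longer walks, whose own errors are cancelled in the same way.
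\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that only the first $m$ moments of a probability measure on the real line are prescribed. How simple can a measure with these moments be? This \emph{truncated moment problem} is the subject of quadrature theory. For the normal law, Gauss quadrature gives nodes of size $O(\sqrt m)$. For the uniform law on an interval, a rule with nonnegative weights and equally spaced nodes needs of order $m^2$ nodes \cite{Wil70}.

For measures on paths the role of the moments is played by the expected signature. Let $e_0,e_1,\dots,e_d$ be the standard basis of $\R^{1+d}$. To a continuous path $\omega:[0,1]\to\R^d$ of bounded variation we add the coordinate $\omega^0_t=t$, and set
\[
S(\omega):=\sum_{k\ge0}\ \sum_{i_1,\dots,i_k=0}^d\ \int_{0<t_1<\dots<t_k<1}d\omega^{i_1}_{t_1}\cdots d\omega^{i_k}_{t_k}\;e_{i_1}\cdots e_{i_k}.
\]
For a standard Brownian motion $B$ the same definition is used with Stratonovich integrals. Following Brownian scaling, $e_0$ has degree $2$ and the other letters have degree $1$. We write $\T_m$ for the tensor algebra modulo terms of degree greater than $m$. It is known (see \cite{LV04}) that
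\[
\E S(B)=e^{G},\qquad G:=e_0+\frac12\sum_{i=1}^d e_i^2 .
\]

The full moment problem asks
\begin{center}
Does the expected signature determine the law of the signature?
\end{center}
Chevyrev and Lyons \cite{CL16} proved that an infinite radius of convergence is sufficient. For Brownian motion stopped on leaving a smooth bounded domain the radius is positive \cite{LN15}. Boedihardjo, Diehl, Mezzarobba and Ni \cite{BDMN21} showed that it is finite for the disc, and Li and Ni \cite{LN22} extended this to $C^{2,\alpha}$ domains in dimensions $2$ to $8$. A recent preprint \cite[Corollary 19.2]{Zha26} shows that a positive radius already suffices for uniqueness; see also \cite{LLN26}.

Numerical work uses finitely many levels, and so depends on the truncated problem. A \emph{cubature formula of degree $m$} consists of finitely many paths $\omega_j$ and weights $\lambda_j>0$ such that
\begin{equation}\label{eq:cubature}
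\sum_j\lambda_jS(\omega_j)=e^G\qquad\text{in }\T_m .
\end{equation}
Solving an ordinary differential equation along each $\omega_j$ then approximates the expectations of the corresponding stochastic equation to high order \cite{LV04}. The constant in the error estimate depends on the lengths of the $\omega_j$. This leads to the question
\begin{center}
How long and how complicated must the paths in \eqref{eq:cubature} be?
\end{center}

Two examples give a first impression. For $m=3$ one can take the straight lines $t\mapsto t\xi$, $\xi\in\{\pm1\}^d$, with equal weights. These are the one-step paths of a simple random walk. For general $m$, the growth of the expected signature gives a lower bound, because the $k$-th level of a path of length $\ell$ has norm at most $\ell^k/k!$. For Brownian motion this forces some path to have length at least of order $\sqrt m$, as in Gauss quadrature. For Brownian motion stopped on the circle, the finite radius found in \cite{BDMN21} forces length at least of order $m$, for infinitely many $m$.

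Upper bounds are harder. The existence proof in \cite{LV04} combines the theorems of Tchakaloff and Chow. It realises individual truncated signatures by paths, in a group whose dimension is exponential in $m$, and gives no bound on their lengths. Explicit formulas are known in low degrees \cite{LV04,GL11}, and in degree seven for all $d$ \cite{FHLL24}. Hayakawa and Tanaka \cite{HT22} showed that formulas can be found among random piecewise linear paths once the partition is fine enough. Formulas of high degree are computed numerically in \cite{KCF26}. We know of no earlier upper bound that is polynomial in $m$, either for the length or for the number of pieces.

Call $\omega$ an \emph{$N$-step random walk path} if $\omega_0=0$, if $\omega$ is linear on each interval $[k/N,(k+1)/N]$, and if its increments over these intervals lie in $N^{-1/2}\{\pm1\}^d$. Each coordinate of such a path has length $\sqrt N$. The following result is proved in Section~\ref{sec:concluding}.

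\begin{theorem*}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item For all $d,m\ge1$ and every $N\ge Cd^{10}m^2$, there is a cubature formula of degree $m$ which consists of at most $\dim\T_m$ many $N$-step random walk paths.
\item Every cubature formula of degree $m\ge4$ satisfies $\sum_j\lambda_j\operatorname{length}(\omega_j^i)\ge cm$ for each $i=1,\dots,d$. If all its paths are linear on the intervals $[k/N,(k+1)/N]$, then $N\ge cm^2$.
\end{enumerate}
\end{theorem*}

In fixed dimension the optimal length is therefore of order $m$, and the optimal uniform grid has of order $m^2$ intervals. The theorem can be read as an exact counterpart of Donsker's theorem. After a change of weights, $N$ steps of simple random walk reproduce the Brownian expected iterated integrals up to a degree of order $\sqrt N$, and no further. It also shows that the constant in the error estimate of \cite{LV04} can be taken exponential in $m$ (Corollary~\ref{cor:sde}).

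The difficulty lies in keeping the weights nonnegative. One step of the walk is wrong only in degrees three and higher. We show that a bias in a single step can be amplified by a factor $R$, exactly up to degree $m$, at the price of about $R^2$ steps. An error of degree $k$ can then be cancelled by inserting a longer walk with probability of order $R^{-k}$. The inserted steps need corrections of their own, but their expected number is of order $R^2R^{-3}$, so the recursion stops. Removing a bias by rare random refinements is familiar from unbiased simulation \cite{RG15}, where the weights may be negative. Our last step uses hypercontractivity to place a point in a convex hull, an idea that we take from \cite{HLO23}.

Section~\ref{sec:walks} fixes notation and describes the single steps. The amplification is carried out in Section~\ref{sec:amplify}. In Section~\ref{sec:branching} we solve the recursion and obtain an exact formula with a random number of steps. Section~\ref{sec:fixing} fixes that number, at the cost of an exponentially small error. The lower bounds are in Section~\ref{sec:lower}. In Section~\ref{sec:concluding} we remove the remaining error. Two inequalities for polynomials are proved in the Appendix, Section~\ref{sec:appendix}.

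\section{Words and walks}\label{sec:walks}

The elements of $\Y:=\{G,e_1,\dots,e_d\}$ are homogeneous and generate the tensor algebra freely. Unless stated otherwise, a \emph{word} is a word $w$ in the alphabet $\Y$. It has a number of letters $|w|$ and a degree $\deg w\ge|w|$. There are at most $(d+1)^k$ words of degree $k$. For $x=\sum_wx_ww$ in $\T_n$ or its complexification, and $\rho>0$, put
\[
\|x\|_\rho:=\sum_w|x_w|\,\rho^{\deg w}.
\]
This norm is submultiplicative. A \emph{functional of degree $n$} is a linear functional on $\T_n$. By the shuffle identity, the product of functionals of degrees $n$ and $n'$, as a function on signatures, is a functional of degree $n+n'$.

In It\^o form the Brownian signature solves $dS=S\,(G\,dt+\sum_ie_i\,dB^i)$. Hence
\begin{equation}\label{eq:chaos}
S(B)=\sum_{l\ge0}\ \sum_{i_1,\dots,i_l=1}^d\ \int_{0<t_1<\dots<t_l<1}e^{u_0G}e_{i_1}e^{u_1G}\cdots e_{i_l}e^{u_lG}\,dB^{i_1}_{t_1}\cdots dB^{i_l}_{t_l},
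\end{equation}
with It\^o integrals. Here $u_a=t_{a+1}-t_a$, $t_0=0$ and $t_{l+1}=1$. For a word $w=G^{\alpha_0}e_{i_1}G^{\alpha_1}\cdots e_{i_l}G^{\alpha_l}$ of degree $k$, the It\^o isometry and Dirichlet's integral give
\begin{equation}\label{eq:second}
\E\,S(B)_w^2=\frac1{k!}\prod_{a=0}^l\binom{2\alpha_a}{\alpha_a}\le\frac{2^k}{k!}.
\end{equation}

Until Section~\ref{sec:lower} we use steps of unit size. A \emph{walk} is a sequence $\xi_1,\dots,\xi_\tau$ in $\{\pm1\}^d$, with $\tau\ge0$. Its signature is
\[
S=\exp(e_0+\xi_1)\cdots\exp(e_0+\xi_\tau).
\]
For a law $\mu$ on walks we write $S(\mu)$ for the expectation of $S$. It exists whenever $\tau$ has moments of all orders.

Let $\partial$ be the derivation with $\partial e_0=1$ and $\partial e_i=0$ for $i\ge1$. It lowers the degree by two, and
\[
\partial G=1,\qquad \partial S=\tau S,\qquad \partial e^{\tau G}=\tau e^{\tau G}.
\]
We call $\mu$ \emph{exact in degree $n$} if $S(\mu)$, as an element of $\T_n$, is a polynomial in $G$. Such a law imitates Brownian motion run for an independent time $\tau$.

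\begin{lemma}\label{lem:time}
If $\mu$ is exact in degree $n$ and $0\le2j\le n$, then $\E_\mu[\tau^j(S-e^{\tau G})]=0$ in $\T_{n-2j}$.
\end{lemma}

\begin{proof}
Write $S(\mu)=A(G)$. The homomorphism that fixes $e_0$ and sends the other $e_i$ to zero gives $A(e_0)=\E_\mu e^{\tau e_0}$. This is the claim for $j=0$. The general case follows by applying $\partial^j$.
\end{proof}

A \emph{type} is a pair $\alpha=(y,\sigma)\in\Y\times\{\pm1\}$.

\begin{lemma}\label{lem:base}
For each type $\alpha=(y,\sigma)$ there is a law $\nu^\alpha$ on walks of at most two steps such that
\[
S(\nu^\alpha)=1+G+\sigma y+r^\alpha,
\]
where $r^\alpha$ has only terms of degree at least $3$, and $\|r^\alpha\|_{1/(2d)}\le e^2$. If $y\ne G$, the walk has exactly one step.
\end{lemma}

\begin{proof}
For $y=e_i$ take one uniform step conditioned on $\xi^i=\sigma$. Then $\E\xi=\sigma e_i$ and $\E\xi^2=\sum_{j=1}^de_j^2$. For $(G,-1)$ take the empty walk, and for $(G,+1)$ take two independent uniform steps. This gives the terms of degree at most $2$. Since $e_0=G-\frac12\sum e_i^2$, we have $\|e_0+\xi\|_{1/(2d)}\le1$. The bound follows by submultiplicativity.
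\end{proof}

\section{Amplifying a bias}\label{sec:amplify}

Fix $n\ge2$. An \emph{assignment} is a family $X=(X^\alpha)$ of elements of $\T_n$ with constant term $1$, indexed by the types. A \emph{string} is a finite sequence $Z=\alpha_1\dots\alpha_\ell$ of types. We write
\[
|Z|:=\ell,\qquad Z(X):=X^{\alpha_1}\cdots X^{\alpha_\ell}.
\]
For $0<\theta\le1$, an assignment is \emph{$\theta$-balanced} if there is a polynomial $A$ in $G$ such that
\[
X^{(y,\sigma)}=A+\sigma\theta y\qquad\text{for all types }(y,\sigma).
\]

\begin{lemma}\label{lem:amplify}
There is an absolute constant $c_0\in(0,1]$ with the following property. For $R\ge1$ and $y\in\Y$ there are a random string $Z_y$ and a random variable $h_y\in[-1,1]$, on a common probability space, such that the following hold.
\begin{enumerate}
\item If $X$ is $\theta$-balanced, then
\[
\E Z_y(X)=\Psi,\qquad \E[h_yZ_y(X)]=c_0\theta R^{\deg y}\,y,
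\]
where $\Psi$ is a polynomial in $G$ that does not depend on $y$.
\item The law of $|Z_y|$ does not depend on $y$ and has moments of all orders. Moreover $\E\bigl[h_y\bigm||Z_y|\bigr]=0$.
\item $\E(1+x)^{|Z_y|}\le1+4R^2x$ for $0\le x\le1/(R^2n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:bernstein} in the Appendix provides an absolute constant $K_0\ge1$ and signed measures $\gamma_1,\gamma_2$ on $[-n,n]$. Integration against $\gamma_l$ extracts the coefficient of $s^l$ from any polynomial of degree at most $n$, and $\int(1+s^2)e^{s^2/n}\,d|\gamma_l|\le K_0$. Complete $(|\gamma_1|+|\gamma_2|)/(2K_0)$ to a probability measure $q$ by adding mass at $0$. Then
\[
\Bigl|\frac{d\gamma_l}{dq}\Bigr|\le2K_0,\qquad\int(1+s^2)e^{s^2/n}\,dq\le2 .
\]
Draw $s$ from $q$ and put $a=Rs$. We describe two kinds of random string.

\emph{First kind, for a letter $e_i$.} Define $u\ge0$ and $t$ by $u\,e^{\mathrm it}=a^2+\mathrm ia$, so that $0\le u-a^2\le\frac12$. Let $\ell$ be Poisson with mean $u$, and let $\eps_1,\eps_2,\dots$ be independent uniform signs. Put $Z=(e_i,\eps_1)\dots(e_i,\eps_\ell)$. For balanced $X$ we have $\E[Z(X)\mid s]=\exp(u(A-1))$. Also
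\[
\E\bigl[e^{\mathrm it\eps_1}X^{(e_i,\eps_1)}\bigm|s\bigr]=A\cos t+\mathrm i\theta e_i\sin t ,
\]
and therefore
\[
e^{u-a^2}\,\E\bigl[e^{\mathrm it(\eps_1+\dots+\eps_\ell)}Z(X)\bigm|s\bigr]=\exp\bigl(a^2(A-1)+\mathrm ia\theta e_i\bigr).
\]
The element $A-1$ has only terms of degree at least $2$. So in $\T_n$ the right side is a polynomial in $s$ of degree at most $n$. Its linear coefficient is $\mathrm iR\theta e_i$. Hence the weight
\[
h:=\frac1{4K_0}\,\frac{d\gamma_1}{dq}(s)\,e^{u-a^2}\sin\bigl(t(\eps_1+\dots+\eps_\ell)\bigr)
\]
lies in $[-1,1]$ and satisfies $\E[hZ(X)]=R\theta e_i/(4K_0)$.

\emph{Second kind, for the letter $G$.} Let $\ell$ be Poisson with mean $a^2$, and let $\eps$ be one uniform sign. Let $Z$ consist of $\ell$ copies of $(G,\eps)$. Then
\[
\E[Z(X)\mid s,\eps]=\exp\bigl(a^2(A-1+\eps\theta G)\bigr).
\]
This is a polynomial in $G$. As a polynomial in $s$ it has degree at most $n$, and its coefficient of $s^2$ is $R^2(A-1+\eps\theta G)$. The weight $h:=\frac{\eps}{4K_0}\frac{d\gamma_2}{dq}(s)$ therefore gives $\E[hZ(X)]=R^2\theta G/(4K_0)$.

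To define $(Z_y,h_y)$, choose one of the two kinds with equal probabilities. In the first kind use the letter $y$, or $e_1$ if $y=G$. Keep the weight $h$ if the chosen kind is the one designed for $y$, and replace it by $0$ otherwise. This proves (1), with $c_0=1/(8K_0)$. Both weights are odd in the signs, which gives (2).

Finally, $|Z_y|$ is conditionally Poisson with mean at most $R^2s^2+\frac12$. From $e^v-1\le ve^v$ and $xR^2\le1/n$ we get
\[
\E(1+x)^{|Z_y|}-1\le x\,e^{1/2}\int\Bigl(R^2s^2+\frac12\Bigr)e^{s^2/n}\,dq\le4R^2x.\qedhere
\]
\end{proof}

\section{A branching construction}\label{sec:branching}

The next lemma is the core of the argument. It gives an exact law which, with probability at least $0.99$, produces a single step.

\begin{lemma}\label{lem:block}
There is an absolute constant $K_1\ge2$ with the following property. Let $n\ge2$, $R=K_1d^4$ and $\kappa=1/(3R^2n)$. Then there is a law $\mu$ on walks which is exact in degree $n$ and satisfies
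\begin{equation}\label{eq:tails}
\E_\mu e^{\kappa\tau}\le1+3\kappa,\qquad
\P_\mu(\tau>0)\ge0.99,\qquad
\sum_{j\ge1}\P_\mu(\tau>j)\,e^{\kappa j}\le0.03 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Choice of constants.} Put $\lambda=c_0R/2$. For words with $3\le\deg w\le n$ put
\[
p_w:=\lambda^{-\deg w}\max_\alpha|r^\alpha_w| .
\]
All sums over $w$ below run over these words. If $\lambda\ge4d$, Lemma~\ref{lem:base} gives
\[
\sum_wp_w\deg w\le(2d+2)\cdot3e^2\,(2d/\lambda)^3 .
\]
We can therefore choose $K_1$ so that $\lambda\ge4d$ and
\begin{equation}\label{eq:small}
4e^4R^2\sum_wp_w\deg w\le\frac1{100}.
\end{equation}
Put $\theta:=(1+\sum_wp_w)^{-1}$. Then $\theta\ge0.99$.

For $w=y_1\cdots y_k$, take independent pairs $(Z_{y_j},h_{y_j})$ from Lemma~\ref{lem:amplify}. Let $Z_w$ be the concatenation of the strings and $h_w$ the product of the weights. For $\theta$-balanced $X$,
\begin{equation}\label{eq:words}
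\E Z_w(X)=\Psi^{|w|},\qquad\E[h_wZ_w(X)]=\Lambda_w\,w,\qquad\Lambda_w:=(c_0\theta)^{|w|}R^{\deg w}\ge\lambda^{\deg w}.
\end{equation}

\emph{The tree.} Define a branching process whose individuals have types. An individual of type $\alpha$ is, with probability $\theta$, a leaf that carries a walk with law $\nu^\alpha$. Otherwise it has an ordered string of children, possibly empty. The subprobability law of this string is
\begin{equation}\label{eq:offspring}
Z\longmapsto\theta\sum_w\E\Bigl[\Bigl(p_w-\frac{r^\alpha_w}{\Lambda_w}h_w\Bigr)\mathbf 1_{\{Z_w=Z\}}\Bigr].
\end{equation}
It is nonnegative because $|r_w^\alpha|/\Lambda_w\le p_w$.

By Lemma~\ref{lem:amplify}(2), the term with $h_w$ does not affect the law of $|Z|$. Thus \eqref{eq:offspring} has total mass $\theta\sum_wp_w=1-\theta$, and the number $\ell$ of children has the same law for all types. For $0\le x\le3\kappa$ we have $R^2x|w|\le1$. Lemma~\ref{lem:amplify}(3) and \eqref{eq:small} then give
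\begin{equation}\label{eq:subcritical}
\E(1+x)^\ell-1\le\sum_wp_w\bigl((1+4R^2x)^{|w|}-1\bigr)\le4e^4R^2x\sum_wp_w|w|\le\frac x{100}.
\end{equation}
In particular $\E\ell\le1/100$, and the tree is almost surely finite. Concatenate the walks at its leaves from left to right. Let $\mu^\alpha$ be the law of the result when the root has type $\alpha$.

\emph{The number of steps.} Let $x_j$ be the maximum over $\alpha$ of $\E e^{\kappa\tau}-1$ when only the leaves in the first $j$ generations are kept. Then $x_0=0$. As long as $x_j\le3\kappa$, \eqref{eq:subcritical} gives
\[
x_{j+1}\le e^{2\kappa}-1+\frac{x_j}{100}\le3\kappa .
\]
By monotone convergence $\E_{\mu^\alpha}e^{\kappa\tau}\le1+3\kappa$. Applying \eqref{eq:subcritical} once more, we obtain
\begin{equation}\label{eq:nonleaf}
\E\bigl[e^{\kappa\tau}-1\,;\ \text{the root is not a leaf}\bigr]\le0.03\,\kappa .
\end{equation}

\emph{Exactness.} For an assignment $X$, let $\Phi(X)^\alpha$ be the sum of $\theta S(\nu^\alpha)$ and the integral of $Z(X)$ against \eqref{eq:offspring}. Subtrees are independent given the children of the root. So the assignment $X_*^\alpha:=S(\mu^\alpha)$ satisfies $X_*=\Phi(X_*)$.

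If $X$ is $\theta$-balanced, then \eqref{eq:words} shows that the remainder $r^\alpha$ cancels:
\[
\Phi(X)^{(y,\sigma)}=\theta\Bigl(1+G+\sum_wp_w\Psi^{|w|}\Bigr)+\sigma\theta y .
\]
Hence $\Phi(X)$ is $\theta$-balanced as well.

We prove by induction on $j$ that $X_*=X+\delta$, where $X$ is $\theta$-balanced and $\delta$ has only terms of degree at least $j$. For $j=1$ take $X^{(y,\sigma)}=1+\sigma\theta y$. For the inductive step, let $\Gamma$ be the matrix of mean numbers of children of each type. All $X^\alpha$ have constant term $1$, so $\Phi(X+\delta)=\Phi(X)+\Gamma\delta$ up to terms of degree greater than $j$. The parts of degree $j$ therefore satisfy
\[
(I-\Gamma)\,\delta_j=(\Phi(X)-X)_j .
\]
The right side is zero for odd $j$. For even $j$ it is a multiple of $G^{j/2}$ that does not depend on the type. All row sums of $\Gamma$ equal $\E\ell<1$, so $\delta_j$ has the same form. It can thus be absorbed into $A$, which completes the induction. Taking $j=n+1$ shows that $X_*$ is $\theta$-balanced.

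It follows that $\mu:=\frac12(\mu^{(e_1,+1)}+\mu^{(e_1,-1)})$ is exact in degree $n$. Under $\mu$ we have $\tau=1$ whenever the root is a leaf. This gives the second bound in \eqref{eq:tails}. The third follows from \eqref{eq:nonleaf}, because $\sum_{0\le j<\tau}e^{\kappa j}\le(e^{\kappa\tau}-1)/\kappa$.
\end{proof}

\section{Fixing the number of steps}\label{sec:fixing}

We now concatenate independent walks with law $\mu$, and condition on one of them ending at time $N$.

\begin{lemma}\label{lem:renewal}
Let $M\ge1$, and let $\kappa$ be as in Lemma~\ref{lem:block} with $n=7M$. Put
\[
\beta:=\frac\kappa{12},\qquad\rho:=\frac{\sqrt\beta}{128(d+1)}.
\]
For every $N\ge1$ there is a law $\pi_N$ on walks of exactly $N$ steps such that, in $\T_M$,
\[
\bigl\|S(\pi_N)-e^{NG}\bigr\|_\rho\le\frac{128}\kappa\,e^{-\beta N}.
\]
\end{lemma}

\begin{proof}
Let $\hat\mu$ be the law of the concatenation of $J$ independent walks with law $\mu$, where $\P(J=j)=\kappa(1-\kappa)^j$ for $j\ge0$. This law is again exact in degree $n$. Put $\varphi(z)=\E_\mu z^\tau$ and $\hat\varphi(z)=\E_{\hat\mu}z^\tau$, so that $\hat\varphi=\kappa/(1-(1-\kappa)\varphi)$. Jensen's inequality gives $\varphi(e^{2\beta})\le1+\kappa/2$, and hence
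\begin{equation}\label{eq:hat}
\E_{\hat\mu}e^{2\beta\tau}\le2 .
\end{equation}

\emph{The scalar renewal function.} We have $1-\varphi(z)=(1-z)Q(z)$, where $Q(z)=\sum_{j\ge0}\P_\mu(\tau>j)z^j$. Therefore
\begin{equation}\label{eq:scalar}
\frac1{1-\hat\varphi(z)}=1+\frac{\kappa}{(1-\kappa)(1-z)Q(z)} .
\end{equation}
By \eqref{eq:tails}, $|Q|\ge0.96$ on the disc $|z|\le e^\kappa$. So on $|z|\le e^\beta$ the only pole of \eqref{eq:scalar} is a simple pole at $1$. On the circle $|z|=e^\beta$ the modulus of \eqref{eq:scalar} is at most $16$, since $|1-z|\ge\beta$ and $\kappa\le0.1$.

By \eqref{eq:tails} again, $1/Q$ has constant term at least $1$, and its other Taylor coefficients have absolute sum less than $\frac12$. The coefficient $u_N$ of $z^N$ in \eqref{eq:scalar} is $\kappa/(1-\kappa)$ times a partial sum of these coefficients. Thus $u_N\ge\kappa/2$.

\emph{The renewal function with values in $\T_M$.} Put
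\[
F(z):=\E_{\hat\mu}[z^\tau S],\qquad F_0(z):=\E_{\hat\mu}[z^\tau e^{\tau G}].
\]
Both functions are holomorphic for $|z|<e^{2\beta}$, and both have scalar part $\hat\varphi(z)$. Expanding in geometric series, we find
\[
[z^N](1-F)^{-1}=u_N\,S(\pi_N),\qquad[z^N](1-F_0)^{-1}=u_N\,e^{NG}.
\]
Here $u_N\pi_N$ is the sum of all concatenation powers of $\hat\mu$, restricted to walks of $N$ steps. In particular $\pi_N$ is a probability measure. Consider
\[
D:=(1-F)^{-1}-(1-F_0)^{-1}=(1-F)^{-1}(F-F_0)(1-F_0)^{-1}.
\]
In $\T_M$ we have $(1-F)^{-1}=\sum_{l=0}^M(1-\hat\varphi)^{-l-1}(F-\hat\varphi)^l$, and likewise for $F_0$. On $|z|\le e^\beta$ each inverse is therefore singular only at $1$, with a pole of order at most $M+1$. Since $n\ge M+2(2M+1)$, Lemma~\ref{lem:time} shows that $F-F_0$ vanishes at $1$ to order at least $2M+2$. Hence $D$ is holomorphic near the closed disc $|z|\le e^\beta$.

It remains to bound $D$ on the boundary circle. Let $w$ be a word of degree $k$, with $1\le k\le M$. Then $S_w^2$ is a homogeneous functional of degree $2k\le n$. Lemma~\ref{lem:time}, Brownian scaling, \eqref{eq:second} and \eqref{eq:hat} give
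\[
\E_{\hat\mu}S_w^2=\E_{\hat\mu}[\tau^k]\;\E S(B)_w^2\le\frac{2\,k!}{(2\beta)^k}\cdot\frac{2^k}{k!}=2\beta^{-k}.
\]
By the Cauchy--Schwarz inequality, $|F(z)_w|\le2\beta^{-k/2}$ for $|z|=e^\beta$. The same bound holds for $F_0$, because $\tau^j/j!\le\beta^{-j}e^{\beta\tau}$. So $\|F-\hat\varphi\|_\rho$ and $\|F_0-\hat\varphi\|_\rho$ are at most
\[
2\sum_{k\ge1}128^{-k}\le\frac1{32}.
\]
Both inverses then have norm at most $32$ on the circle, and $\|D\|_\rho\le64$ there. Cauchy's formula yields $u_N\|S(\pi_N)-e^{NG}\|_\rho\le64e^{-\beta N}$, which proves the lemma.
\end{proof}

\section{Lower bounds for the length and the grid}\label{sec:lower}

We return to paths on $[0,1]$. The point of this section is that a polynomial of degree $j$ can concentrate on an interval of length $j^{-2}$ at an endpoint. In this section $c,C,C_1$ denote positive absolute constants, whose values may change.

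\begin{lemma}\label{lem:lower}
Let $\omega$ be a random path of bounded variation with $\E S(\omega)=e^G$ in $\T_m$, where $m\ge4$. Then $\E\operatorname{length}(\omega^i)\ge cm$ for $i=1,\dots,d$. If $\omega$ is almost surely linear on each interval $[k/N,(k+1)/N]$, then $N\ge cm^2$.
\end{lemma}

\begin{proof}
We use H\"older's inequality in the form
\begin{equation}\label{eq:holder}
\Bigl(\int Y^2\Bigr)^3\le\Bigl(\int|Y|\Bigr)^2\int Y^4 .
\end{equation}
Applied to the increment of $\omega^i$ over $[0,1]$, it gives $\E\operatorname{length}(\omega^i)\ge3^{-1/2}$. This settles the case $m<38$, so let $m\ge38$.

For odd $j\ge3$ define a polynomial $k_j$ of degree $2(j-1)$ by
\[
k_j(\sin^2\vartheta):=\Bigl(\frac{\sin j\vartheta}{j\sin\vartheta}\Bigr)^4 .
\]
On $[0,1]$ we have $0\le k_j(u)\le\min(1,(j^2u)^{-2})$. For $0\le u\le j^{-2}$ we have $k_j(u)\ge(2/\pi)^4$. Consider
\[
Y_t:=\int_0^tk_j(t-s)\,d\omega^i_s .
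\]
This is a functional of degree $4j-3$ of the signature up to time $t$. Hence $\int_0^1Y_t^2\,dt$ and $\int_0^1Y_t^4\,dt$ are functionals of degree at most $16j-10$ of $S(\omega)$. If $16j-10\le m$, their means are the same as for Brownian motion, where $Y_t$ is Gaussian with variance $\int_0^tk_j^2$. Therefore
\begin{equation}\label{eq:Y}
cj^{-2}\le\E\int_0^1Y_t^2\,dt\le2j^{-2},\qquad\E\int_0^1Y_t^4\,dt\le12j^{-4}.
\end{equation}
On the other hand $\int_0^1|Y_t|\,dt\le2j^{-2}\operatorname{length}(\omega^i)$. Now \eqref{eq:holder} gives $\E\operatorname{length}(\omega^i)\ge cj$. The largest admissible $j$ is at least $m/40$, and the first claim follows.

For the second claim let $g$ be the derivative of $\omega^i$, extended by zero. It is a step function with mesh $1/N$, so $\|g(\cdot-u)-g\|_{L^2}\le2\sqrt{Nu}\,\|g\|_{L^2}$ for $u\ge0$. Put $I_j=\int_0^1k_j$, so that $I_j\ge cj^{-2}$. Then
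\[
\|Y-I_jg\|_{L^2[0,1]}\le2\sqrt N\,\|g\|_{L^2}\int_0^1k_j(u)\sqrt u\,du\le6\sqrt N\,j^{-3}\|g\|_{L^2}.
\]
Let $j$ be the least odd integer with $j\ge C_1\sqrt N$, where $C_1\ge3$ is so large that the last bound is at most $\frac12I_j\|g\|_{L^2}$. If $16j-10>m$, then $N\ge cm^2$ already. Otherwise \eqref{eq:Y} applies and gives
\[
\E\|g\|_{L^2}^2\le4I_j^{-2}\cdot2j^{-2}\le CN .
\]
The first claim gives $\E\|g\|_{L^2}^2\ge cm^2$, which finishes the proof.
\end{proof}

\section{Concluding}\label{sec:concluding}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, whenever $N\ge Cd^{10}m^2$, some cubature formula of degree $m$ consists of at most $\dim\T_m$ many $N$-step random walk paths.
\end{theorem}

Together with Lemma~\ref{lem:lower}, this is the theorem stated in the introduction.

\begin{proof}
Apply Lemma~\ref{lem:renewal} with $M=4m$, and rescale time by $1/N$ and space by $1/\sqrt N$. This multiplies terms of degree $k$ by $N^{-k/2}$. We obtain a law $\pi$ on $N$-step random walk paths such that $x:=\E_\pi S(\omega)-e^G\in\T_M$ satisfies
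\[
\|x\|_{\rho\sqrt N}\le128\,\kappa^{-1}e^{-\kappa N/12}.
\]
Here $\kappa^{-1}=84K_1^2d^8m$, and $\rho^{-2}$ is at most an absolute constant times $d^{10}m$. If $C$ is large, then $\rho\sqrt N\ge\sqrt M$, and
\[
\eta:=8^M\cdot128\,\kappa^{-1}e^{-\kappa N/12}\le100^{-m}.
\]

For a functional $f$, write $\pi(f)=\E_\pi f(S(\omega))$, and let $\|f\|_q$ be the $L^q$ norm of $f(S(B))$. All paths have duration $1$, so $\partial x=x$ in $\T_{M-2}$. Lemma~\ref{lem:coefficients} in the Appendix now gives
\begin{equation}\label{eq:close}
|\pi(f)-f(e^G)|\le\eta\,\|f\|_2\qquad\text{for all $f$ of degree }4m .
\end{equation}

Let $f$ be a functional of degree $m$ which is nonnegative on the signatures of all $N$-step random walk paths. We claim that $f(e^G)\ge0$. This is clear if $\|f\|_2=0$, so assume $\|f\|_2=1$. By \eqref{eq:chaos}, $f(S(B))$ lies in the Wiener chaoses of order at most $m$. Gaussian hypercontractivity \cite[Theorem 5.10]{Jan97} states that then $\|f\|_q\le(q-1)^{m/2}$ for $q\ge2$. Applying \eqref{eq:close} to $f^2$ and $f^4$, we get
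\[
\pi(f^2)\ge1-3^m\eta\ge\frac12,\qquad\pi(f^4)\le9^m+49^m\eta\le2\cdot9^m .
\]
Since $f\ge0$ on the support of $\pi$, \eqref{eq:holder} gives $\pi(f)\ge3^{-m}/4$. By \eqref{eq:close} again,
\[
f(e^G)\ge3^{-m}/4-\eta>0 .
\]

There are finitely many $N$-step random walk paths. By Farkas' lemma, $e^G$ lies in the convex cone spanned by their signatures in $\T_m$. By Carath\'eodory's theorem, at most $\dim\T_m$ of them are needed.
\end{proof}

We record the consequence for stochastic differential equations. Let $V_0,\dots,V_d$ be smooth vector fields and $\phi$ a smooth function on a Euclidean space, all bounded with bounded derivatives. For $I=(i_1,\dots,i_k)\in\{0,\dots,d\}^k$, write $V_I=V_{i_1}\cdots V_{i_k}$ and $\deg I=\deg(e_{i_1}\cdots e_{i_k})$.

\begin{corollary}\label{cor:sde}
There is a constant $C_d$, depending only on $d$, such that for every $m$ some cubature formula of degree $m$ has the following property. Let $0<T\le1$, and let $U$ solve $dU=V_0(U)\,dt+\sum_{i\ge1}V_i(U)\circ dB^i$ from a given point. Let $U^j$ solve the same equation along $t\mapsto\sqrt T\,\omega_j(t/T)$. Then
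\[
\Bigl|\E\phi(U_T)-\sum_j\lambda_j\phi(U^j_T)\Bigr|\le\bigl(C_d\sqrt T\bigr)^{m+1}\max_{m<\deg I\le m+2}\|V_I\phi\|_\infty .
\]
\end{corollary}

\begin{proof}
Take the formula of Theorem~\ref{thm:main} with the least permitted $N$, so that $\sqrt N\le C'_dm$ with $C_d'\ge1$. Let $K$ denote the maximum in the statement. Expand $\phi(U^j_T)$ in iterated integrals up to degree $m$. The remainder is a sum of at most $2(d+1)^{m+2}$ iterated integrals, with integrands $V_I\phi$, where $m<\deg I\le m+2$. If $I$ has $l$ nonzero entries, the corresponding integral is at most
\[
K\,T^{(m+1)/2}\,\frac{N^{l/2}}{l!}\le K\,T^{(m+1)/2}(C_d')^{m+2}e^m .
\]
By \eqref{eq:cubature}, the weighted sum of the main terms is $\sum_{2k\le m}T^kL^k\phi/k!$, evaluated at the starting point, where $L=V_0+\frac12\sum_{i\ge1}V_i^2$. By Taylor's formula for the semigroup, this differs from $\E\phi(U_T)$ by at most $K\,T^{(m+1)/2}(1+d/2)^{m/2+1}$.
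\end{proof}

\begin{remark}
Theorem~\ref{thm:main} controls the individual paths. It does not improve the bound $\dim\T_m$ on their number, and we do not expect the exponent of $d$ to be optimal. The proof of Lemma~\ref{lem:lower} uses the time letter $e_0$. If only words in $e_1,\dots,e_d$ have to be matched and $d\ge2$, our results place the optimal length between the orders $\sqrt m$ and $m$. For the stopped Brownian motion of \cite{BDMN21}, we do not know whether the linear lower bound mentioned in the introduction is attained.
\end{remark}

\section{Appendix}\label{sec:appendix}

The first lemma is a weighted inequality of Bernstein type. Its proof is the classical logarithmic integral argument; see \cite[Chapter VI]{Koo88}.

\begin{lemma}\label{lem:bernstein}
There is an absolute constant $K_0\ge1$ with the following property. For $n\ge2$ and $l\in\{1,2\}$ there is a signed measure $\gamma_l$ on $[-n,n]$ such that
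\[
\int(1+s^2)e^{s^2/n}\,d|\gamma_l|\le K_0,\qquad\int P\,d\gamma_l=\frac{P^{(l)}(0)}{l!}\quad\text{whenever }\deg P\le n .
\]
\end{lemma}

\begin{proof}
Let $P$ be a real polynomial of degree at most $n$, with $|P(s)|\le(1+s^2)e^{s^2/n}$ on $[-n,n]$. Then $|P|\le e^{3n}$ on that interval. Chebyshev's growth bound gives $|P(s)|\le e^{3n}(2|s|/n)^n$ for real $|s|\ge n$. Thus $\log|P|\le W$ on $\R$, where
\[
W(s)=\begin{cases}\log(1+s^2)+s^2/n,&|s|\le n,\\ n\bigl(3+\log(2|s|/n)\bigr),&|s|>n.\end{cases}
\]
Both $\sup_{[-2,2]}W$ and $\int_{|s|>2}W(s)s^{-2}\,ds$ are bounded independently of $n$.

In the upper half-plane, $\log|P|$ is at most the Poisson integral of its boundary values. For points of modulus at most $1$, the Poisson kernel is at most $4/(\pi s^2)$ when $|s|>2$. The same holds in the lower half-plane. Hence $|P|\le K_0$ on the unit disc, with $K_0$ absolute. Cauchy's estimate gives $|P^{(l)}(0)|/l!\le K_0$.

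The Hahn--Banach theorem extends $P\mapsto P^{(l)}(0)/l!$ to $C[-n,n]$, with the same bound in the weighted supremum norm. The Riesz representation theorem gives $\gamma_l$.
\end{proof}

The second lemma compares the coefficients of a functional with its $L^2$ norm on Wiener space.

\begin{lemma}\label{lem:coefficients}
Let $M\ge2$, and let $x\in\T_M$ satisfy $\partial x=x$ in $\T_{M-2}$. Then every functional $f$ of degree $M$ satisfies
\[
|f(x)|\le8^M\,\|x\|_{\sqrt M}\,\|f(S(B))\|_{L^2}.
\]
\end{lemma}

\begin{proof}
For $I=(i_1,\dots,i_l)\in\{1,\dots,d\}^l$ with $l\le M$, put
\[
f_I(u_0,\dots,u_l):=f\bigl(e^{u_0G}e_{i_1}e^{u_1G}\cdots e_{i_l}e^{u_lG}\bigr).
\]
This is a polynomial of degree at most $(M-l)/2$. Every family of polynomials with these degree bounds comes from a unique functional. Let $g$ be the functional with
\[
g_I(u_0,\dots,u_l):=f_I(1-u_1-\dots-u_l,\,u_1,\dots,u_l).
\]
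Each $f_I-g_I$ is divisible by $u_0+\dots+u_l-1$. Composing a functional with $\partial$ multiplies its polynomials by $u_0+\dots+u_l$. Hence $f-g=k\circ(\partial-1)$ for a functional $k$ of degree $M-2$, and so $f(x)=g(x)$. It is therefore enough to show that
\begin{equation}\label{eq:coef}
|g(w)|\le8^MM^{(\deg w)/2}\,\|f(S(B))\|_{L^2}\qquad\text{for all words $w$ with }\deg w\le M .
\end{equation}

Since $g_I$ does not depend on $u_0$, the functional $g$ vanishes on words that begin with $G$. So let $w=e_{i_1}G^{\alpha_1}\cdots e_{i_l}G^{\alpha_l}$, and regard $g_I$ as a polynomial in $u_1,\dots,u_l$. Then $g(w)$ is the partial derivative of $g_I$ of order $\alpha$ at $0$.

By \eqref{eq:chaos} and the It\^o isometry, the $L^2$ norm of $g_I$ on the simplex $\{u_a\ge0,\ \sum_{a\ge1}u_a\le1\}$ is at most $\|f(S(B))\|_{L^2}$. This simplex contains the box with sides $b_a=(\alpha_a+1)/M$, whose volume is at least $M^{-l}$. Hence $P(v):=g_I(b_1v_1,\dots,b_lv_l)$ satisfies
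\[
\|P\|_{L^2([0,1]^l)}\le M^{l/2}\|f(S(B))\|_{L^2}.
\]

The orthonormal Legendre polynomial of degree $j$ on $[0,1]$ has coefficients of modulus $\sqrt{2j+1}\binom jr\binom{j+r}r\le16^j$. Expand $P$ in products of these polynomials. There are at most $4^M$ products, and each has coefficients of modulus at most $16^{M/2}$. By the Cauchy--Schwarz inequality, every coefficient of $P$ is at most $8^M\|P\|_{L^2}$ in modulus.

Finally, $g(w)$ is the coefficient of $v^\alpha$ in $P$, multiplied by $\prod_a\alpha_a!\,b_a^{-\alpha_a}\le M^{\alpha_1+\dots+\alpha_l}$. Since $\deg w=l+2\sum_a\alpha_a$, this proves \eqref{eq:coef}.
\end{proof}

\end{document}
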